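\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\pr}{\partial}
\newcommand{\ovr}[1]{\overline{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\graph}{graph}

\title[A flux proof of quasi-local stability for graphs]{A flux proof of the stability of the Brown--York positive mass theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 83C99}

\begin{document}

\begin{abstract}
Alaee, Cabrera Pacheco and McCormick showed that a compact graph in $\R^{n+1}$ with non-negative scalar curvature and small Brown--York mass is close to a Euclidean domain, in flat distance and in volume. We give a short, self-contained proof, based on the flux of the unit normal through the level sets. The sharp Minkowski inequality and the ODE comparison argument are not needed. When the boundary is strictly mean convex, neither is the assumption that the level sets are outer-minimizing.
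\end{abstract}

\maketitle

\section{Introduction}
By the positive mass theorem of Schoen and Yau \cite{SY} and Witten \cite{Witten}, Euclidean space is the unique minimizer of the ADM mass among complete asymptotically flat manifolds with non-negative scalar curvature. The stability problem asks what a manifold of nearly zero mass looks like. Since long thin wells cost almost no mass, the answer has to be phrased in a weak topology. Lee and Sormani \cite{LS} treated rotationally symmetric manifolds, and Huang and Lee \cite{HL} treated graphs in $\R^{n+1}$ using the Federer--Fleming flat distance \cite{FF}. For general manifolds, convergence after the removal of a region with small boundary area was proved by Dong and Song \cite{DS} in dimension three, and by Wang and Zhang \cite{WZ} in all dimensions.

For compact manifolds with boundary, the Brown--York mass takes the place of the ADM mass, and its positivity and rigidity are due to Shi and Tam \cite{ST}. Alaee, Cabrera Pacheco and McCormick \cite{ACM} proved the corresponding stability theorem for a class $\A_U^D$ of graphs of bounded height over a domain $U\subset\R^n$, recalled in Definition \ref{def-adm}. In simplified form their result is the following.

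\begin{thm}[\cite{ACM}]\label{thm-main}
Let $M_j\in\A_U^D$, and suppose that the Brown--York masses of the outer boundaries tend to zero. Then, after vertical translations, $M_j$ converges to $\ovr U\times\{0\}$ in the flat distance, and $\vol(M_j)\to\vol(U)$.
\end{thm}

The precise form, Theorem \ref{thm-precise}, specifies the translations and allows wells of unbounded depth. The purpose of this article is to give a simpler proof of both forms.

The proof in \cite{ACM}, like that of its hyperbolic analogue by Alaee and Liu \cite{AL}, follows Huang and Lee. It combines an inequality of Lam \cite{Lam} with the sharp Minkowski inequality for outer-minimizing sets, which is obtained there from the weak inverse mean curvature flow \cite{HI,FS}. The result is a nonlinear differential inequality for the areas of the level sets, and this is compared with an ODE. The argument also calls on a Penrose inequality and on a version of the sign theorem of Huang and Wu \cite{HW}.

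We work instead with the flux of the vector field $X=Df/\sqrt{1+|Df|^2}$ through the level sets of the graph function $f$. Suppose that $\pr U$ is strictly mean convex, as it is taken to be in Theorem 2.4 and Lemma 2.2 of \cite{ACM}. Then Theorem \ref{thm-main} comes from three observations.
\begin{enumerate}[(1)]
\item The flux through $\pr U$ is at most a constant times the square root of the mass, by the Cauchy--Schwarz inequality.
\item The flux through every level set is smaller still, because $\dv X\ge0$.
\item The excess volume of the graph is at most the integral of the flux over all heights.
\end{enumerate}
This uses none of the results listed in the previous paragraph, and the level sets need not be outer-minimizing.

For the precise form one must also show that the height chosen in \cite{ACM} is near the top of the graph. Above that height, the $(n-1)$-st root of the flux grows at a definite rate, and since the flux is small there is little room left. This step uses Lam's inequality and a crude Minkowski inequality, each of which we prove in a few lines. A variant of it covers boundaries that are not strictly mean convex.

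Several ingredients are borrowed. Lemma \ref{lem-H} is a weak form of a pointwise inequality of Huang and Wu \cite{HW}. Lemma \ref{lem-Lam} is due to Lam, on the basis of an identity of Reilly \cite{Reilly}, and appears in this form in \cite{ACM}. The proof of Lemma \ref{lem-ABP} is a special case of Brendle's argument \cite{Brendle}. The normalizing height and the filling used to bound the flat distance come from \cite{HL,ACM}. Flux estimates are a standard tool for the mean curvature operator (see, for example, \cite{DTW}), but we have not seen them applied to this problem.

One clause of the precise statement in \cite{ACM} needs correction. For wells of unbounded depth, volume convergence requires a stronger hypothesis than flat convergence. We prove it under the hypothesis that the volume estimate of \cite{ACM} calls for, and give a counterexample to the original clause in Remark \ref{rem-example}. All references to \cite{ACM} are to its arXiv version.

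Section \ref{sec-graphs} fixes the definitions and proves the monotonicity of the flux. Section \ref{sec-est} contains the volume and height estimates, and Section \ref{sec-proof} the proofs of the two theorems.

\section{Admissible graphs and their Brown--York mass}\label{sec-graphs}
Fix $n\ge3$ and a bounded domain $U\subset\R^n$ with smooth connected boundary. We write $\vol(\cdot)$ and $|\cdot|$ for $n$- and $(n-1)$-dimensional measure, $\omega$ for the area of the unit sphere in $\R^n$, and $c_n=2(n-1)\omega$.

\begin{definition}
Let $U_o\Subset U$ be open and possibly empty. A compact graphical manifold over $U$ is a smooth compact connected hypersurface with boundary of the form $\graph[f]\subset\R^{n+1}$. Here $f:\ovr U\setminus U_o\to\R$ is non-constant, smooth away from $\pr U_o$, constant on $\pr U$ and locally constant on $\pr U_o$, and $|Df|\to\infty$ at $\pr U_o$. The components of $\pr U_o$ are called horizons.
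\end{definition}

Extend $f$ continuously to $\ovr U$ so that it is locally constant on $U_o$. Let $\Omega_h=\{f<h\}$, let $\V(h)$ be its perimeter, and let $\Sigma_h$ be its reduced boundary. For a regular value $h$, this is the level set $\{f=h\}$. Its outward normal is $\nu=Df/|Df|$, and $H=\dv\nu$ is its mean curvature in $\R^n$. On $\pr U$, the same letters denote the outward normal and mean curvature of $\pr U$.

\begin{definition}\label{def-adm}
A compact graphical manifold, or its function $f$, is admissible if
\begin{enumerate}[(i)]
\item its scalar curvature $R$ is non-negative, and
\item $f=\max f$ on $\pr U$, and $H>0$ on almost every level set.
\end{enumerate}
It belongs to $\A_U$ if, in addition,
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item for almost every $h$, the set $\Omega_h$ is outer-minimizing: no bounded set containing it has smaller perimeter.
\end{enumerate}
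It belongs to $\A_U^D$ if also $|f|\le D$.
\end{definition}

These are the classes of \cite{ACM}, with the orientation used there (see Remark \ref{rem-orient}). The last condition is printed there as $|\max(f)|\le D$. We read it as $\max|f|\le D$, as Remark 2.1 of \cite{ACM} does.

Let $f$ be admissible. We call $h\in(\min f,\max f)$ \emph{good} if it is a regular value, is not the height of a horizon, and $H>0$ on $\Sigma_h$. By (ii) and Sard's theorem, the good values form an open set of full measure. In particular, every non-critical point of $f$ is a limit of points on good level sets, so $H\ge0$ there. On $\ovr U\setminus\ovr{U_o}$ put
\[
W=\sqrt{1+|Df|^2},\qquad X=\frac{Df}{W},\qquad\text{so that}\quad |X|^2=1-W^{-2}.
\]

The outer boundary has mean curvature $H/W$ in the graph, so its Brown--York mass is
\[
\m=\frac{1}{(n-1)\omega}\int_{\pr U}\Big(1-\frac1W\Big)H .
\]
Since $1-W^{-2}\le2(1-W^{-1})$, and $H\ge0$ wherever $W\ne1$, we have
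\begin{equation}\label{eq-bdry}
\int_{\pr U}|X|^2H\le c_n\m .
\end{equation}

\begin{lemma}\label{lem-H}
If $f$ is admissible, then $\dv X\ge0$ everywhere, and $\dv X\ge\frac12|X|H$ on good level sets.
\end{lemma}

\begin{proof}
In graph coordinates, $DX$ is the shape operator of $\graph[f]$. It is self-adjoint for the induced metric $g=\delta+df^2$, and the Gauss equation reads
\begin{equation}\label{eq-Gauss}
R=(\dv X)^2-\tr\big((DX)^2\big).
\end{equation}
Along a regular level set $X=|X|\nu$, so the tangential divergence of $X$ is $|X|H$. That is,
\begin{equation}\label{eq-split}
\dv X-\kappa=|X|H,\qquad\text{where }\kappa=\langle D_\nu X,\nu\rangle .
\end{equation}
As $g(\cdot,\nu)=W^2\langle\cdot,\nu\rangle$, the number $\kappa$ is the normal curvature of the graph in the direction $\nu$. Hence $\kappa^2\le\tr((DX)^2)\le(\dv X)^2$. On a good level set, \eqref{eq-split} gives $\dv X>\kappa\ge-|\dv X|$. This forces $\dv X>0$, and then $|X|H\le2\dv X$.

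By continuity, $\dv X\ge0$ on the closure of $\{Df\ne0\}$. Off this closure, $X$ vanishes identically.
\end{proof}

The graph is smooth and vertical along each horizon. A collar of the horizon is therefore foliated by components of level sets, which converge to it smoothly, and which enclose it because the graph is connected. A closed hypersurface cannot have $H>0$ with respect to its inward normal. So $f$ increases away from the horizon, $\nu$ extends as the outward normal of $U_o$, and
\begin{equation}\label{eq-horizon}
|X|=1\quad\text{and}\quad H\ge0\qquad\text{on }\pr U_o .
\end{equation}

\begin{lemma}\label{lem-flux}
Let $f$ be admissible. Let $Y$ be a smooth vector field on $\ovr U\setminus\ovr{U_o}$ with $\dv Y\ge0$, such that $\langle Y,\nu\rangle$ extends continuously to a non-negative function on $\pr U_o$. Then the outward flux of $Y$ through $\pr U_o$, or through a good level set, is at most its flux through $\pr U$. Moreover, if $a$ is good, $a<b\le\max f$ and $\V(b)<\infty$, then the flux through $\Sigma_a$ is at most the flux through $\Sigma_b$.
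\end{lemma}

\begin{proof}
Apply the divergence theorem on $U$, on $U\setminus\Omega_a$, and on the set of finite perimeter $\Omega_b\setminus\Omega_a$. In each case, first cut out the components of $U_o$ that lie in the region, along nearby level sets, and then let these level sets shrink to the horizons. The cuts are inner boundaries, and their fluxes have non-negative limits. The remaining horizons are at positive distance from the region, because $a$ is good and $f$ increases away from each horizon.
\end{proof}

\begin{remark}\label{rem-orient}
The orientation in (ii) costs only a reflection. This is deduced in \cite{ACM} from a sign theorem modeled on \cite{HW}. For completeness, here is a direct argument in the same spirit. Let $f=0$ on $\pr U$. In place of (ii), assume that almost every level set is strictly mean convex as the boundary of $\{f<h\}$ when $h<0$, and of $\{f>h\}$ when $h>0$. The proof of Lemma \ref{lem-H} gives $\dv X\ge0$ where $f<0$, and $\dv X\le0$ where $f>0$.

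Let $N$ be the set of non-critical zeros of $f$ in $U\setminus\ovr{U_o}$. On $N$ we have $\dv X=0$, hence $DX=0$ by \eqref{eq-Gauss}. A component of $N$ would thus be a bounded open piece of a hyperplane, with $Df$ constant on it. A point of its edge could lie neither in $U\setminus\ovr{U_o}$ nor on a horizon. Nor could it lie on $\pr U$, since near a non-critical boundary point the zero set of $f$ is $\pr U$. So $N$ is empty. By Hopf's lemma, $\{f<0\}$ is then either empty or contains all of $U\setminus\ovr{U_o}$. Hence $f$ or $-f$ satisfies (ii).
\end{remark}

\section{Flux and volume estimates}\label{sec-est}
In this section $f$ is admissible. For good $h$ we define the fluxes
\[
\F(h)=\int_{\Sigma_h}|X|,\qquad \Phi=\int_{\pr U}|X|\le|\pr U| .
\]
By Lemma \ref{lem-H} and \eqref{eq-horizon}, we may take $Y=X$ in Lemma \ref{lem-flux}. Thus $\F$ is non-decreasing, and
\begin{equation}\label{eq-F}
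\F\le\Phi,\qquad|\pr U_o|\le\Phi,\qquad \F(h)\le\V(b)\quad\text{for }h\le b\le\max f .
\end{equation}

\begin{lemma}\label{lem-vol}
We have
\begin{equation}\label{eq-vol}
-\vol(U_o)\le\vol(\graph[f])-\vol(U)\le\int_{U\setminus U_o}\frac{|Df|^2}{W}=\int_{\min f}^{\max f}\F(h)\,dh .
\end{equation}
If $\pr U$ is strictly mean convex, then $\Phi\le C_U\sqrt\m$, where $C_U$ depends only on $U$.
\end{lemma}

\begin{proof}
The graph has volume $\int_{U\setminus U_o}W$, and $0\le W-1\le W-W^{-1}=|X||Df|$. The coarea formula now gives \eqref{eq-vol}. By the Cauchy--Schwarz inequality and \eqref{eq-bdry}, $\Phi^2\le c_n\m\int_{\pr U}H^{-1}$.
\end{proof}

This is all that Theorem \ref{thm-main} requires when $\pr U$ is strictly mean convex, and the reader may pass directly to Section \ref{sec-proof} for that case. The rest of this section locates the normalizing height of \cite{ACM}.

\begin{lemma}[Lam \cite{Lam}]\label{lem-Lam}
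We have $\int_{\Sigma_h}|X|^2H\le c_n\m$ for good $h$, and $\int_{\pr U_o}H\le c_n\m$. In particular, $\m>0$.
\end{lemma}

\begin{proof}
Let $Y=(\dv X)X-D_XX$. The second derivatives of $X$ cancel in its divergence, so $\dv Y=R\ge0$ by \eqref{eq-Gauss}. By \eqref{eq-split}, $\langle Y,\nu\rangle=|X|^2H$ on regular level sets and on $\pr U$. Now use Lemma \ref{lem-flux}, \eqref{eq-horizon} and \eqref{eq-bdry}.
\end{proof}

\begin{definition}[\cite{HL,ACM}]
Fix $\xi\ge1$, and set
\[
\V_o=2\omega\big(2(1+\xi)\m\big)^{\frac{n-1}{n-2}},\qquad
h_o=\sup\{h\in[\min f,\max f]:\V(h)\le\V_o\}.
\]
\end{definition}

From here on, $C$ denotes a positive constant depending only on $n$ and $\xi$. There is enough room in the threshold $\V_o$ for the following inequality, of Michael--Simon type \cite{MS}, to replace the sharp Minkowski inequality.

\begin{lemma}\label{lem-ABP}
If $\Sigma\subset\R^n$ is a smooth closed hypersurface with $H\ge0$, then
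\[
\int_\Sigma H\ge(n-1)\Big(\frac{\omega}{2n}\Big)^{\frac1{n-1}}|\Sigma|^{\frac{n-2}{n-1}} .
\]
\end{lemma}

\begin{proof}
We follow Brendle \cite{Brendle}. The right side is subadditive in $|\Sigma|$, so we may assume that $\Sigma$ is connected. Let $\bar H$ be the average of $H$, and solve $\Delta_\Sigma u=\bar H-H$. The map $(x,t)\mapsto\nabla u(x)+t\nu(x)$ from $\Sigma\times[-1,1]$ to $\R^n$ has Jacobian $\det(\nabla^2u+t\Pi)$, where $\Pi=D\nu$ is the second fundamental form.

Given $y$ in the unit ball, let $x$ minimize $u-\langle y,\cdot\rangle$ on $\Sigma$, and put $t=\langle y,\nu(x)\rangle$. Then $(x,t)$ maps to $y$, and $\nabla^2u+t\Pi\ge0$ at $x$. The trace of this form is $\bar H-(1-t)H\le\bar H$, so its determinant is at most $(\bar H/(n-1))^{n-1}$. The unit ball has volume $\omega/n$, so the area formula gives
\[
\frac\omega n\le2|\Sigma|\Big(\frac{\bar H}{n-1}\Big)^{n-1}.\qedhere
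\]
\end{proof}

\begin{lemma}\label{lem-height}
We have $|\pr U_o|\le\V_o$ and $\max f-h_o\le C\,\Phi^{\frac1{n-1}}$.
\end{lemma}

\begin{proof}
Since $\V_o\ge2\omega(4\m)^{\frac{n-1}{n-2}}$, Lemma \ref{lem-ABP} shows that a closed hypersurface with $H\ge0$ and area at least $\V_o$ satisfies
\[
\int H\ge\theta c_n\m,\qquad\text{where }\theta=\big(4^{n-2}/n\big)^{\frac1{n-1}}>1 .
\]
By Lemma \ref{lem-Lam}, $\pr U_o$ is not such a hypersurface, which proves the first claim.

Every good level set above $h_o$ is such a hypersurface. For these, Lemmas \ref{lem-Lam} and \ref{lem-ABP} give
\begin{equation}\label{eq-key}
\int_{\Sigma_h}\frac{H}{W^2}=\int_{\Sigma_h}H-\int_{\Sigma_h}|X|^2H\ge\Big(1-\frac1\theta\Big)\int_{\Sigma_h}H\ge\gamma\,\V(h)^{\frac{n-2}{n-1}},
\end{equation}
where $\gamma=\gamma(n)>0$. Near a good value, $\F$ is smooth and positive. The divergence theorem, the coarea formula, Lemma \ref{lem-H} and \eqref{eq-key} yield
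\[
\F'(h)=\int_{\Sigma_h}\frac{\dv X}{|Df|}\ge\frac12\int_{\Sigma_h}\frac HW\ge\frac\gamma2\,\F(h)^{\frac{n-2}{n-1}},
\]
where we also used $W\ge1$ and $\F\le\V$. So the non-decreasing function $\F^{\frac1{n-1}}$ has derivative at least $\gamma/(2n-2)$ almost everywhere on $(h_o,\max f)$. Its values lie in $[0,\Phi^{\frac1{n-1}}]$, and the second claim follows.
\end{proof}

The definition of $\A_U$ does not by itself make $\pr U$ strictly mean convex. To cover the remaining domains, we draw a second consequence from \eqref{eq-key}. It is the height estimate of \cite{HL,ACM}, with H\"older's inequality replacing their optimization and comparison arguments. This is our only use of condition (iii).

\begin{lemma}\label{lem-degenerate}
If $\graph[f]\in\A_U$ and $\V_o<|\pr U|$, then
\[
\max f-h_o\le C\sqrt\m\int_{\V_o}^{|\pr U|}v^{-p}\,dv,\qquad p=\frac{3(n-2)}{2(n-1)} .
\]
For fixed $U$ and small $\m$, the right side is $O(\sqrt\m)$ if $n=3$, $O(\sqrt\m\,|\log\m|)$ if $n=4$, and $O(\m^{\frac1{n-2}})$ if $n\ge5$.
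\end{lemma}

\begin{proof}
For good $h>h_o$, the first variation of area is $\V'(h)=\int_{\Sigma_h}H/|Df|$. Since $W^{-2}\le|X|^{2/3}|Df|^{-2/3}$, inequality \eqref{eq-key}, H\"older's inequality and Lemma \ref{lem-Lam} give
\[
\gamma\,\V^{\frac{n-2}{n-1}}\le(c_n\m)^{1/3}(\V')^{2/3},\qquad\text{that is,}\qquad 1\le C\sqrt\m\,\V^{-p}\,\V' .
\]
By (iii), on a subset of full measure in $(h_o,\max f)$ the function $\V$ is non-decreasing with values in $[\V_o,|\pr U|]$. Integrate in $h$.
\end{proof}

\section{Proof of the stability theorem}\label{sec-proof}
The flat distance $d_F(T_1,T_2)$ between two integral $n$-currents in $\ovr U\times\R$ is the infimum of $\mathbf M(A)+\mathbf M(B)$ over integral currents in $\ovr U\times\R$ with $T_1-T_2=A+\pr B$. Here $\mathbf M$ is the mass of a current, and graphs are oriented upward.

Suppose that $\max f\ge0$. Let $B$ be the region between $\ovr U\times\{0\}$ and the graph of the extended function $f$, counted with the sign of $f$. Its boundary consists of $\graph[f]$, the domain $\ovr U\times\{0\}$, the horizontal pieces over $U_o$, and the wall $\pr U\times[0,\max f]$. Putting the last two into $A$, we obtain
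\begin{equation}\label{eq-flat}
d_F\big(\graph[f],\ovr U\times\{0\}\big)\le\vol(U_o)+|\pr U|\max f+\int_U|f| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main} for strictly mean convex $\pr U$]
We omit the index $j$ and translate so that $\max f=0$. By Lemma \ref{lem-vol}, $\Phi\to0$. By \eqref{eq-F} and the isoperimetric inequality,
\[
\vol(U_o)\le C\,\Phi^{\frac n{n-1}}\to0\qquad\text{and}\qquad\int_{\min f}^0\F\,dh\le2D\Phi\to0 .
\]
So the volumes converge, by \eqref{eq-vol}. Since $f=0$ on $\pr U$, the Poincar\'e and Cauchy--Schwarz inequalities give
\[
\int_U|f|\le\operatorname{diam}(U)\int_{U\setminus U_o}|Df|\le\operatorname{diam}(U)\big(2D\Phi\vol(\graph[f])\big)^{1/2}\to0 .
\]
Flat convergence follows from \eqref{eq-flat}.
\end{proof}

We turn to the precise form \cite[Theorem 4.1]{ACM}, which contains Theorem \ref{thm-main} for every $U$.

\begin{thm}\label{thm-precise}
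Let $\graph[f_j]\in\A_U$ have Brown--York masses $\m_j\to0$. Translate so that $h_o(f_j)=0$, and let $L_j=-\min f_j$. Then $\max f_j\to0$, and the following hold.
\begin{enumerate}[(a)]
\item If $L_j\m_j^{\frac n{n-2}}\to0$, then $d_F(\graph[f_j],\ovr U\times\{0\})\to0$.
\item If $L_j\m_j^{\frac{n-1}{n-2}}\to0$, then $\vol(\graph[f_j])\to\vol(U)$.
\end{enumerate}
In particular, both conclusions hold for sequences in $\A_U^D$. If $\pr U$ is strictly mean convex, the theorem holds for all admissible graphs, without condition \textup{(iii)}.
\end{thm}

\begin{proof}
Again we omit $j$. If $\pr U$ is strictly mean convex, then $\max f\to0$ by Lemmas \ref{lem-vol} and \ref{lem-height}. Otherwise we use Lemma \ref{lem-degenerate}.

Let $h<0$ be good. By the definition of $h_o$, there is $b\in(h,0]$ with $\V(b)\le\V_o$. Then $\F(h)\le\V_o$ by \eqref{eq-F}, and the isoperimetric inequality gives
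\[
\vol(\Omega_h)\le\vol(\Omega_b)\le C\m^{\frac n{n-2}}.
\]
Likewise $\vol(U_o)\le C\m^{\frac n{n-2}}$, by Lemma \ref{lem-height}. Now
\[
\int_U|f|\le\vol(U)\max f+\int_{-L}^0\vol(\Omega_h)\,dh,
\]
and $\F\le|\pr U|$ at all heights. So \eqref{eq-flat} and \eqref{eq-vol} become
\begin{align*}
d_F\big(\graph[f],\ovr U\times\{0\}\big)&\le C(1+L)\m^{\frac n{n-2}}+\big(\vol(U)+|\pr U|\big)\max f,\\
\big|\vol(\graph[f])-\vol(U)\big|&\le C\m^{\frac n{n-2}}+CL\m^{\frac{n-1}{n-2}}+|\pr U|\max f .
\end{align*}
This proves (a) and (b). For sequences in $\A_U^D$ we have $L\le2D$.
\end{proof}

\begin{remark}\label{rem-example}
Theorem 4.1 of \cite{ACM} also asserts volume convergence under the hypothesis of (a), although the estimate behind it, Lemma 3.5 there, contains the term $L\m^{\frac{n-1}{n-2}}$. That assertion is false, as the following example shows.

Let $U$ be the unit ball and $U_o=\emptyset$. Choose a smooth $\psi:[0,\infty)\to[0,1]$ with $\psi(s)=s^2$ near $0$ and $\psi=1$ on $[1,2]$, such that $s^{n-2}\psi(s)$ is non-decreasing and is constant for $s\ge3$. For $0<a<1/4$, define an increasing radial function $f$ by
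\[
|X|^2=\frac{\psi(r/a)}{1+a^{2n}} .
\]
Its level sets are round spheres, and $R=(n-1)r^{1-n}(r^{n-2}|X|^2)'\ge0$. So $\graph[f]\in\A_U$, and $\m\le\psi(1/a)\le(3a)^{n-2}$.

We have $f'\le a^{-n}$, with equality on $[a,2a]$. For $r\ge4a$ we have $|X|^2\le3/4$, so $f'\le2$. Hence $L\le4a^{1-n}+2$, and $L\m^{\frac n{n-2}}\to0$ as $a\to0$. However, the part of the graph over $\{a\le r\le2a\}$ has volume at least $\omega$. Therefore $\liminf_{a\to0}\vol(\graph[f])\ge\vol(U)+\omega$.
\end{remark}

\end{document}
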